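# Witnessing Lower Bounds on Behavioural Distances by Fixpoint Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turkenburg, Beohar, van Breugel, Kupke and Rot introduced a derivation system for lower bounds on behavioural distances in labelled Markov chains. They proved that it is sound and approximately complete, and that its proofs translate to and from formulas of a quantitative modal logic. Their completeness argument derives each Kleene approximant exactly, by linear programming, and then appeals to a convergence result.

We give a shorter proof of these theorems, for the same rules and the same chains. Completeness becomes a single fixpoint induction, whose step replaces finitely many real numbers by slightly smaller rationals. Soundness and the construction of formulas follow from one interpolation identity. The only external result used in the proofs is the Knaster–Tarski theorem.

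## 1 Introduction

An arbitrarily small change to a transition probability can destroy bisimilarity. Behavioural distances [DGJP04, BW05] avoid this fragility by measuring how much two states differ. For labelled Markov chains (LMCs), the distance $\mathsf{bd}$ is the least fixed point of a monotone map $\Gamma$ on pseudometrics. Any $d$ with $\Gamma(d)\le d$ therefore bounds it from above. Lower bounds call for a different kind of evidence.

**Apartness.** Following work on apartness as an inductive dual of bisimilarity [GJ21], Turkenburg et al. [TBB+26] provide such evidence as finite proofs of judgments $x \mathrel{\#_\varepsilon} y$, with $\varepsilon$ rational. Their main result is that the provable bounds never exceed $\mathsf{bd}(x,y)$ and come arbitrarily close to it.

Their proof of the second assertion has three ingredients:

1. The equality $\mathsf{bd}=\sup_i\Gamma^i(\bot)$, taken from the literature (see [Bre12]).
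2. A reduction of the supremum defining $\Gamma$ to a finite linear program.
3. The fact that this program attains its optimum at a vertex, which is rational because, inductively, all coefficients are.

We change the induction hypothesis. We ask of a pseudometric only that all rationals *strictly below* its values be provable. This property passes to suprema by its very form, so no convergence result is needed. It also passes from $d$ to $\Gamma(d)$, and the strict inequality leaves enough room to show this without optimising anything. Hence it holds of the least fixed point.

**Logics.** Lower bounds can also be witnessed by modal formulas [RB23], and [TBB+26] translates between formulas and proofs. The harder direction, from proofs to formulas, rests on a max–min lemma from the proof of the Stone–Weierstrass theorem and on an ordered refinement of that lemma. Neither is needed. The usual formula for extending a non-expansive map, which soundness requires anyway, can be written inside the logic.

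**Contributions.** We prove the following for every finitely branching LMC, with a finite or infinite state space.

- Every provable bound is at most $\mathsf{bd}(x,y)$ (Theorem 3.4).
- Provable bounds come arbitrarily close to $\mathsf{bd}(x,y)$ (Theorem 3.7).
- Every formula yields a proof of the difference between its values at $x$ and $y$ (Theorem 4.2).
- Every proof of $x\mathrel{\#_\varepsilon}y$ yields a formula with value $\varepsilon$ at $x$ and $0$ at $y$ (Theorem 5.1).

All four statements are due to [TBB+26]. The simplification lies in the second and fourth. The proofs of the first and third are essentially the original ones, and are included to keep the paper self-contained. Appendix A, which the four theorems do not use, recovers exact proofs of the approximants $\Gamma^i(\bot)$. We do not revisit the comparison with two-valued apartness in [TBB+26].

**Related Work.** The closest work is [TBB+26], which builds on the finite-state construction of Rady and van Breugel [RB23].

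Showing that the relation induced by a class of witnesses is itself a bisimulation is the method of Hennessy and Milner [HM85], and our fixpoint induction is a quantitative form of it. Quantitative Hennessy–Milner theorems usually involve a density argument [BW05, KM18, FGH+23]. Guthmann et al. [GNR+26] recently gave a density-free proof in a general coalgebraic setting. We have not compared their construction with Section 5 in detail, and claim no priority for avoiding density.

Strict lower bounds are an instance of the way-below relation used in fixpoint games [BKMP19]. König and Messing [KM26] construct witnesses from strategies in such games, under continuity or properness hypotheses, and treat finite LMCs as a case study. Contracting a non-expansive map to gain slack is a familiar device in continuity arguments. In Lemma 3.6 we use it to obtain slack and rational values at once. The formula in Lemma 3.3 is that of McShane and Whitney [McS34, Whi34].

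**Notation.** We write $[0,1]_{\mathbb Q}$ for $[0,1]\cap\mathbb Q$, and put $r\oplus s=\min(1,r+s)$ and $r\ominus s=\max(0,r-s)$. In $[0,1]$, an empty minimum is $1$ and an empty maximum is $0$.

The $[0,1]$-valued pseudometrics on a set $X$, ordered pointwise, form a complete lattice $\mathsf{PMet}_X$. Its suprema are pointwise, and its least element $\bot$ is constantly zero. A map $h$ from a subset of $X$ to $[0,1]$ is *$d$-non-expansive* if $h(u)-h(v)\le d(u,v)$ for all $u,v$ in its domain.

If $\mu\colon X\to\mathbb R$ has finite support and $h$ is defined at least on that support, then $\mu\cdot h$ denotes the sum of $\mu(s)h(s)$ over the support.

## 2 Behavioural Distances on LMCs

We begin by fixing the systems and their distance.

**Definition 2.1.** An *LMC* $(X,L,\tau,l)$ has a set $X$ of states, a non-empty set $L$ of labels, a labelling $l\colon X\to L$, and for each state $x$ a finitely supported distribution $\tau(x)$ on $X$ with rational probabilities.

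One LMC is fixed throughout. For $x,y\in X$ put
$$\Delta_{xy}=\tau(x)-\tau(y),\qquad S_{xy}=\{s\in X\mid \Delta_{xy}(s)\neq0\}.$$
The set $S_{xy}$ is finite, and $\Delta_{xy}\cdot h$ depends only on the values of $h$ on $S_{xy}$.

**Definition 2.2.** For $d\in\mathsf{PMet}_X$, let
$$\Gamma(d)(x,y)=\begin{cases}1&\text{if } l(x)\ne l(y),\\ \sup\{\Delta_{xy}\cdot h\mid h\colon X\to[0,1]\text{ is $d$-non-expansive}\}&\text{otherwise.}\end{cases}$$
The *behavioural distance* $\mathsf{bd}$ is the least fixed point of $\Gamma$.

Replacing $h$ by $1-h$ changes the sign of $\Delta_{xy}\cdot h$. So $\Gamma(d)$ is the supremum of the pseudometrics $|\tau(x)\cdot h-\tau(y)\cdot h|$ and the $0/1$ pseudometric comparing labels. It follows that $\Gamma$ is a monotone map from $\mathsf{PMet}_X$ to itself. By the Knaster–Tarski theorem [Tar55], its least fixed point exists and satisfies
$$\Gamma(d)\le d\quad\Longrightarrow\quad\mathsf{bd}\le d. \tag{1}$$

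## 3 Proof System

The following rules are those of [TBB+26].

**Definition 3.1.** Judgments have the form $x\mathrel{\#_\varepsilon}y$, where $x,y\in X$ and $\varepsilon\in[0,1]_{\mathbb Q}$. The rules are

$$\frac{}{x\mathrel{\#_0}y}\,(\text{zero})\qquad \frac{y\mathrel{\#_\varepsilon}x}{x\mathrel{\#_\varepsilon}y}\,(\text{symm})\qquad \frac{x\mathrel{\#_{\varepsilon'}}y\quad\ \varepsilon\le\varepsilon'}{x\mathrel{\#_\varepsilon}y}\,(\text{weak})\qquad \frac{l(x)\ne l(y)}{x\mathrel{\#_1}y}\,(\text{lab})$$

and, for each map $h\colon S_{xy}\to[0,1]_{\mathbb Q}$,

$$\frac{u\mathrel{\#_{h(u)-h(v)}}v\ \text{ for all }u,v\in S_{xy}\text{ with }h(u)>h(v)\qquad\quad \Delta_{xy}\cdot h\ge\varepsilon}{x\mathrel{\#_\varepsilon}y}\,(\text{exp}).$$

We write $\vdash x\mathrel{\#_\varepsilon}y$ if the judgment has a finite proof tree.

**Example 3.2** ([RB23, TBB+26]). Let $x,y$ have label $a$ and let $z$ have label $b$. The states $y$ and $z$ are absorbing, while $x$ moves to each of $x$ and $z$ with probability $\frac12$.

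Given a proof of $x\mathrel{\#_q}y$ with $q<1$, take $h(y)=0$, $h(x)=q$ and $h(z)=1$. The premises involving $z$ follow from (lab) and (weak), so (exp) proves $x\mathrel{\#_{(1+q)/2}}y$. Starting from (zero), we reach every bound $1-2^{-n}$.

The bound $1$ is not provable. A smallest proof of $x\mathrel{\#_1}y$ or $y\mathrel{\#_1}x$ would end in (exp) with $|h(x)-h(y)|=1$, and would thus contain a smaller such proof. Completeness can therefore only be approximate.

### 3.1 Soundness

The map in (exp) is defined on finitely many states. The next lemma extends it to all of $X$, and will be used again to construct formulas.

**Lemma 3.3 (Interpolation).** *Let $S\subseteq X$ be finite and let $h\colon S\to[0,1]$. Suppose that for each $v\in S$ a map $c_v\colon X\to[0,1]$ satisfies*
$$c_v(v)=0\qquad\text{and}\qquad c_v(u)\ge h(u)-h(v)\quad\text{for all }u\in S.$$
*Then $\hat h(z):=\min_{v\in S}\big(c_v(z)\oplus h(v)\big)$ agrees with $h$ on $S$.*

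*Proof.* At $z\in S$, every term of the minimum is at least $h(z)$, and the term $v=z$ equals $h(z)$. ∎

If $h\colon S_{xy}\to[0,1]$ is $d$-non-expansive, we may take $c_v=d(\cdot,v)$. Then $\hat h$ is a minimum of $d$-non-expansive maps, hence $d$-non-expansive, and so
$$\Delta_{xy}\cdot h=\Delta_{xy}\cdot\hat h\le\Gamma(d)(x,y). \tag{2}$$
This also holds when the labels differ, since $\Delta_{xy}\cdot\hat h\le1$.

**Theorem 3.4 (Soundness).** *If $\vdash x\mathrel{\#_\varepsilon}y$, then $\varepsilon\le\mathsf{bd}(x,y)$.*

*Proof.* We use induction on the proof. The rules (zero), (symm) and (weak) are sound because $\mathsf{bd}$ is a pseudometric, and (lab) is sound because $\mathsf{bd}=\Gamma(\mathsf{bd})$. For (exp), the induction hypothesis says that $h$ is $\mathsf{bd}$-non-expansive. By (2), we get $\varepsilon\le\Delta_{xy}\cdot h\le\Gamma(\mathsf{bd})(x,y)=\mathsf{bd}(x,y)$. ∎

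### 3.2 Approximate Completeness

We now come to the invariant on which the argument rests.

**Definition 3.5.** A pseudometric $d\in\mathsf{PMet}_X$ is *certified* if $\vdash u\mathrel{\#_q}v$ for all $u,v\in X$ and all $q\in[0,1]_{\mathbb Q}$ with $q<d(u,v)$.

To apply (exp) under this hypothesis, we need a rational map whose positive differences lie strictly below $d$. We get one from any non-expansive map by shrinking the gaps between its consecutive values.

**Lemma 3.6.** *If $d$ is certified, then so is $\Gamma(d)$.*

*Proof.* Let $\varepsilon\in[0,1]_{\mathbb Q}$ with $\varepsilon<\Gamma(d)(x,y)$. If $l(x)\ne l(y)$, use (lab) and (weak). Otherwise there is a $d$-non-expansive $h$ with $\Delta_{xy}\cdot h>\varepsilon$.

List the finite set $\{0\}\cup h(S_{xy})$ as $0=t_0<t_1<\dots<t_n$. For rationals $q_i$ with $0<q_i<t_i-t_{i-1}$, define $g\colon S_{xy}\to[0,1]_{\mathbb Q}$ by
$$g(u)=q_1+\dots+q_i\qquad\text{when }h(u)=t_i.$$
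As each $q_i$ tends to $t_i-t_{i-1}$, the map $g$ tends to $h$ on the finite set $S_{xy}$. We can thus choose the $q_i$ so that $\Delta_{xy}\cdot g>\varepsilon$.

Suppose $g(u)>g(v)$, where $h(u)=t_i$ and $h(v)=t_j$. Then $i>j$, and
$$g(u)-g(v)=q_{j+1}+\dots+q_i<t_i-t_j\le d(u,v).$$
Since $d$ is certified, $\vdash u\mathrel{\#_{g(u)-g(v)}}v$. Hence (exp), applied with $g$, proves $x\mathrel{\#_\varepsilon}y$. ∎

**Theorem 3.7 (Approximate Completeness).** *The pseudometric $\mathsf{bd}$ is certified. In particular, for all $x,y\in X$ and every real $\delta>0$, there is an $\varepsilon$ with $\vdash x\mathrel{\#_\varepsilon}y$ and $0\le\mathsf{bd}(x,y)-\varepsilon<\delta$.*

*Proof.* Let $d^*$ be the supremum of all certified pseudometrics. It is certified, because $0\le q<d^*(u,v)$ implies $q<d(u,v)$ for some certified $d$. By Lemma 3.6, $\Gamma(d^*)$ is certified too, so $\Gamma(d^*)\le d^*$. Now (1) gives $\mathsf{bd}\le d^*$, and hence $\mathsf{bd}$ is certified.

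For the last claim, use (zero) if $\mathsf{bd}(x,y)=0$. Otherwise take any non-negative rational $\varepsilon$ strictly between $\mathsf{bd}(x,y)-\delta$ and $\mathsf{bd}(x,y)$. ∎

**Remark 3.8.** Nothing in this section uses the rationality of $\tau$. Theorems 3.4 and 3.7 therefore also hold, with the same rules, for finitely supported *real* transition probabilities.

**Remark 3.9.** The convergence of the Kleene chain is now a consequence. The induction in Theorem 3.4, with (2) applied to the approximants, shows that a proof of $x\mathrel{\#_\varepsilon}y$ of height at most $i$ has $\varepsilon\le\Gamma^i(\bot)(x,y)$. Theorem 3.7 then gives $\mathsf{bd}\le\sup_i\Gamma^i(\bot)$, and the reverse inequality holds by monotonicity.

## 4 Logic

We turn to the second kind of witness, using the logic of [RB23, TBB+26].

**Definition 4.1.** Formulas are generated by
$$\varphi::=a\mid\bigcirc\varphi\mid\neg\varphi\mid\varphi\ominus q\mid\varphi\vee\varphi\qquad(a\in L,\ q\in[0,1]_{\mathbb Q}).$$
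Each denotes a map $[\![\varphi]\!]\colon X\to[0,1]_{\mathbb Q}$. The map $[\![a]\!]$ is the indicator of the states labelled $a$, and
$$\begin{aligned}[\![\bigcirc\varphi]\!](x)&=\tau(x)\cdot[\![\varphi]\!], & [\![\neg\varphi]\!]&=1-[\![\varphi]\!],\\ [\![\varphi\ominus q]\!]&=[\![\varphi]\!]\ominus q, & [\![\varphi\vee\psi]\!]&=\max([\![\varphi]\!],[\![\psi]\!]).\end{aligned}$$

The abbreviations $\varphi\wedge\psi:=\neg(\neg\varphi\vee\neg\psi)$ and $\varphi\oplus q:=\neg(\neg\varphi\ominus q)$ denote minimum and truncated addition. An empty disjunction stands for $a\ominus1$, for any label $a$, and an empty conjunction for its negation. We write
$$d_\varphi(x,y)=\big|[\![\varphi]\!](x)-[\![\varphi]\!](y)\big|.$$

**Theorem 4.2.** *For every formula $\varphi$ and all $x,y\in X$, we have $\vdash x\mathrel{\#_{d_\varphi(x,y)}}y$.*

*Proof.* We use induction on $\varphi$.

**Case $a$.** Either $d_a(x,y)=0$ and (zero) applies, or $d_a(x,y)=1$ and (lab) applies.

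**Cases $\neg$, $\ominus$, $\vee$.** Some immediate subformula $\psi$ satisfies $d_\varphi(x,y)\le d_\psi(x,y)$. Apply (weak) to its proof.

**Case $\bigcirc\psi$.** Let $h$ be the restriction to $S_{xy}$ of $[\![\psi]\!]$ or of $1-[\![\psi]\!]$, chosen so that $\Delta_{xy}\cdot h\ge0$. Then $\Delta_{xy}\cdot h=d_\varphi(x,y)$. Whenever $h(u)>h(v)$, the difference $h(u)-h(v)$ is $d_\psi(u,v)$. The induction hypothesis thus supplies the premises of (exp). ∎

## 5 Constructing Formulas from Proofs

For the converse we apply Lemma 3.3 again, now with formulas in the role of the maps $c_v$.

**Theorem 5.1.** *From a proof of $x\mathrel{\#_\varepsilon}y$ one can construct a formula $\varphi_{xy}$ with $[\![\varphi_{xy}]\!](x)=\varepsilon$ and $[\![\varphi_{xy}]\!](y)=0$.*

*Proof.* We use induction on the proof. At each step it suffices to find $\varphi$ with $d_\varphi(x,y)\ge\varepsilon$. Indeed, after negating $\varphi$ if necessary, we have $[\![\varphi]\!](x)-\varepsilon\ge[\![\varphi]\!](y)\ge0$. The formula
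$$\varphi_{xy}:=\varphi\ominus\big([\![\varphi]\!](x)-\varepsilon\big)$$
then has the required values.

**Cases (zero), (lab).** Take $\varphi=l(x)$.

**Cases (symm), (weak).** Take the formula of the premise.

**Case (exp).** Let $h$ be the map used in the rule, and let $S=S_{xy}$. For $u,v\in S$ with $h(u)>h(v)$, the induction hypothesis gives $\varphi_{uv}$ with value $h(u)-h(v)$ at $u$ and $0$ at $v$. Define
$$\chi_v:=\bigvee_{u\in S,\ h(u)>h(v)}\varphi_{uv},\qquad\qquad\psi:=\bigwedge_{v\in S}\big(\chi_v\oplus h(v)\big).$$
Every disjunct of $\chi_v$ vanishes at $v$, so $[\![\chi_v]\!](v)=0$. For $u\in S$ we also have $[\![\chi_v]\!](u)\ge h(u)-h(v)$. This follows from the disjunct $\varphi_{uv}$ if $h(u)>h(v)$, and is trivial otherwise.

By Lemma 3.3, $[\![\psi]\!]$ agrees with $h$ on $S$. Hence
$$[\![\bigcirc\psi]\!](x)-[\![\bigcirc\psi]\!](y)=\Delta_{xy}\cdot[\![\psi]\!]=\Delta_{xy}\cdot h\ge\varepsilon,$$
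and we take $\varphi=\bigcirc\psi$. ∎

Each premise of (exp) contributes its formula exactly once, as in [TBB+26]. The savings obtained there by restricting the premises are therefore kept.

An example in [TBB+26, Sec. 5] shows that simply exchanging $\bigvee$ and $\bigwedge$ in the original construction fails. There the outer index ranges over the *higher* state of each pair. In $\psi$ it ranges over the *lower* state, and the same chain illustrates the difference.

**Example 5.2.** Let $x_0$ move uniformly to $x_1,x_2$, and let $y_0$ move uniformly to $y_1,y_2$. These four successors are absorbing and have labels $a,b,c,b$ respectively, while $x_0$ and $y_0$ have label $a$.

The map $h$ with value $0$ at $x_1$ and $1$ at the other successors proves $y_0\mathrel{\#_{1/2}}x_0$, with all premises given by (lab). The conjunct of $\psi$ indexed by $x_1$ is equivalent to $b\vee c$, and the other conjuncts are constantly $1$. The resulting witness is equivalent to $\bigcirc(b\vee c)\ominus\frac12$, which has value $\frac12$ at $y_0$ and $0$ at $x_0$.

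Together, the four theorems give the logical characterisation of the distance.

**Corollary 5.3.** *For all $x,y\in X$,*
$$\mathsf{bd}(x,y)=\sup\{\varepsilon\mid{}\vdash x\mathrel{\#_\varepsilon}y\}=\sup_\varphi d_\varphi(x,y).$$

*Proof.* Theorems 3.4 and 3.7 give the first equality. By Theorems 4.2 and 5.1, the two suprema range over the same set of numbers. ∎

## 6 Conclusions and Future Work

The soundness, approximate completeness and translation theorems of [TBB+26] follow from two elementary facts. Strict provability is preserved by $\Gamma$, and a map on a finite set is the minimum of suitably shifted maps, one vanishing at each point. Linear programming remains useful for finding good proofs, but it is not needed to show that they exist.

Lemma 3.6 uses the expectation $\Delta_{xy}\cdot h$ only through its continuous dependence on finitely many values of $h$. This suggests trying the same argument for other liftings defined by non-expansive maps. Our fixpoint induction gives no bound on the size of proofs. It would be interesting to compare the shortest proofs with the witnesses computed for threshold-based distances in [FSW+26].

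## Appendix A. Exact Approximants through Rounding

On the way to completeness, [TBB+26] shows that each approximant is provable exactly. We did not need this fact, but it also has a short proof without polytopes. We round all values with one common shift, a standard technique in integrality proofs (see [BTV99]).

**Proposition A.1.** *For all $i\in\mathbb N$ and $x,y\in X$, the number $\Gamma^i(\bot)(x,y)$ is rational, and $\vdash x\mathrel{\#_{\Gamma^i(\bot)(x,y)}}y$.*

*Proof.* For $i=0$, use (zero). Assume the claim for $d=\Gamma^i(\bot)$. If $l(x)\ne l(y)$, use (lab).

Otherwise, let $N\ge1$ be a common denominator of the values of $d$ on $S_{xy}\times S_{xy}$. Let $G$ be the finite, non-empty set of $d$-non-expansive maps $S_{xy}\to\{0,\frac1N,\dots,1\}$, and choose $g\in G$ maximising $\Delta_{xy}\cdot g$. By (2), $\Delta_{xy}\cdot g\le\Gamma(d)(x,y)$.

For the reverse inequality, let $h\colon X\to[0,1]$ be $d$-non-expansive. For $\theta\in[0,1)$ and $u\in S_{xy}$, put
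$$h_\theta(u)=\lfloor Nh(u)+\theta\rfloor/N.$$
For $u,v\in S_{xy}$ we have $Nh(u)\le Nh(v)+Nd(u,v)$, and the last term is an integer. Hence $h_\theta(u)\le h_\theta(v)+d(u,v)$, so $h_\theta\in G$. Since $\int_0^1\lfloor r+\theta\rfloor\,\mathrm d\theta=r$ for every real $r$,
$$\Delta_{xy}\cdot h=\int_0^1\Delta_{xy}\cdot h_\theta\,\mathrm d\theta\le\Delta_{xy}\cdot g.$$

Thus $\Gamma(d)(x,y)=\Delta_{xy}\cdot g$, which is rational. Finally, apply (exp) with $g$. Its premises follow from the induction hypothesis and (weak). ∎
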